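\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks
\begin{document}
\title{The Two-Hop Rate Trade-off of Combination Networks with Caching Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a combination network with $h$ relays, in which every user is attached to $r$ relays and both relays and users have caches. The scheme of Zewail and Yener operates at the least possible relay-to-user rate $R_2$. We determine the least server-to-relay rate $R_1$ at every value of $R_2$, for all cache sizes and all numbers of relays and files, up to a factor that depends only on $r$. Achievability rests on a new scheme in which the relays of a user align their interference, so that one symbol from each relay conveys $k$ desired symbols, for any chosen $k\le r$. The resulting trade-off is a staircase. For instance, if the users have no caches and each relay stores a fixed fraction $0<\nu<1/r$ of a large library, then the optimal $R_1$ has order $h^{k-1}$, where $k$ is the least integer with $kR_2+(r-k)\nu\ge1$. The earlier scheme has order $h^{r-1}$. Finally, a second converse shows that the dependence on $r$ cannot be removed from the comparison with our cut-set bound: the worst-case ratio of the optimal rate to that bound is $r^{\Theta(r)}$.
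\end{abstract}
\begin{IEEEkeywords}
Combination networks, caching relays, coded caching, interference alignment, order optimality.
\end{IEEEkeywords}

\section{Introduction}
Coded caching \cite{MN} fills memories before the demands are known, so that one transmission can later serve many users. In a combination network, the server reaches the users through $h$ relays, and there is one user for each set of $r$ relays. Caching at the users of such a network was studied in \cite{Ji,TR}. Zewail and Yener \cite{ZY} added caches at the relays, and measured performance by a first-hop rate $R_1$ and a second-hop rate $R_2$. With $D$ files, user memory $M$ and relay memory $N$, their main theorem \cite[Theorem 1]{ZY} achieves
\begin{equation}\label{eq:ZY}
R_1=\frac{\hat K-t}{r(t+1)}\Big(1-\frac{rN}{D}\Big),\qquad R_2=\frac1r\Big(1-\frac MD\Big).
\end{equation}
Here $\hat K=\binom{h-1}{r-1}$, and $t\in\{0,\dots,\hat K\}$ is the caching parameter, for example with $M=t(D-rN)/\hat K$. This $R_2$ is the least possible. The relay caches enter $R_1$ only through the factor $1-rN/D$.

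References \cite{Wan1,Wan2,Cheng} give further schemes for $N=0$. For the largest link load, \cite{Wan1} records order optimality for large user caches, proves it for very small ones under uncoded placement, and leaves the intermediate range open. The work closest to ours is \cite{Wan3}, which uses the relay caches as side information and thereby lowers $R_1$ at the cost of a larger $R_2$. A related model, in which users read $r$ caches freely and hear a common broadcast, is studied in \cite{MKR,NR}. It has no second-hop constraint. To our knowledge, the trade-off between $R_1$ and $R_2$ has not been characterized, even in order and for fixed $r$.

In this paper, we characterize this trade-off. Theorem~\ref{th:ach} gives one family of schemes for each $k\in\{1,\dots,r\}$, with $k=r$ operating at the second-hop rate in (\ref{eq:ZY}). Theorem~\ref{th:cut} is a cut-set bound that couples the two hops. Our main result, Theorem~\ref{th:main}, shows that both match an explicit formula up to a factor depending only on $r$, at the exact values of $M$, $N$ and $R_2$. The factor is $r^{O(r)}$ in general. It is polynomial in $r$ if $N=0$, or if the relay memory may also be enlarged by a polynomial factor. Theorem~\ref{th:gap} shows that the cut-set bound can indeed be loose by a factor $r^{\Omega(r)}$.

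Several ingredients come from earlier work. We use the multicast messages of \cite{MN} and the maximum distance separable (MDS) relay storage of \cite{ZY}. Our evaluation points, selected by the digits of an index, are those of the regenerating codes of Ye and Barg \cite{YB}. A link between regenerating codes and caching was shown in \cite{CLTW}. Coded placement was used to remove overlaps between the caches of one user in \cite{NR}, and delivering side information as a first step appears in \cite{Wan1}. Sending data known to $k$ nodes in a chosen direction is familiar from \cite{SMK,YA}. The recursion that combines these ideas is Lemma~\ref{lem:align}.

Section~\ref{sec:model} gives the model, and Section~\ref{sec:scheme} the scheme and the cut-set bound. Section~\ref{sec:opt} proves order optimality. Section~\ref{sec:gap} treats the dependence on $r$, and Section~\ref{sec:con} concludes.

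\section{System Model}\label{sec:model}
\subsection{Network Model}
Let $2\le r<h$ and $[h]=\{1,\dots,h\}$. We index the relays by $x\in[h]$, and identify each user with its set of relays $e\subset[h]$, $|e|=r$. There are $K=\binom hr$ users, and $\hat K=rK/h$ of them are attached to each relay. All links are noiseless and unicast.

\subsection{Caching Model}
The server holds independent uniform files $W_1,\dots,W_D$ of $F$ bits each. We allow any $D\ge1$.

\subsubsection{Cache Placement Phase}
Relay $x$ stores $V_x$, of $NF$ bits, and user $e$ stores $Z_e$, of $MF$ bits, where $M\le D$. These are arbitrary functions of the files.

\subsubsection{Delivery Phase}
The demands $(d_e)$ are announced. The server sends $X_x$, of $R_1F$ bits, to relay $x$. Relay $x$ sends a function $Y_{x,e}$ of $(X_x,V_x)$, of $R_2F$ bits, to each user $e\ni x$. User $e$ decodes $W_{d_e}$ from $Z_e$ and $(Y_{x,e})_{x\in e}$. For every demand vector, the error probability must vanish as $F\to\infty$.

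We measure sizes and entropies in units of $F$, and ignore $o(F)$ terms due to rounding and to Fano's inequality. Let $R_1^*(M,N,R_2)$ be the infimum of the achievable $R_1$, and put
\[
\mu=M/D,\qquad \nu=N/D,\qquad \theta=1-\mu-r\nu .
\]
We call $\theta$ the \emph{deficit}. A positive number divided by zero is $\infty$, and $\infty^0=1$. Since $R_2\ge(1-\mu)/r$ is necessary \cite{ZY}, we assume it throughout.

We will use two forms of \emph{direct storage}. A portion of each file may be cached by all users. Alternatively, a portion of size $rv$ may be encoded by an $(h,r)$ MDS code, with one coded piece stored at each relay. The latter uses relay memory $v$ per file and second-hop rate $v$. Neither uses the first hop. In particular, $R_1^*=0$ when $\theta\le0$.

\section{A Coded Caching Scheme with Aligned Relays}\label{sec:scheme}
Assume $\theta>0$. Fix $k\in[r]$, and let
\[
b=r-k,\qquad A=\binom{h-1}{k-1}.
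\]
The main idea is to form multicast messages for sets of $k$ relays. The other $b$ relays of a user cancel the interference in these messages from side information. A nested construction lets all $r$ relays do their part with one symbol each per $k$ desired symbols.

\subsection{The Building Block}
Let $k<r$, and let $m\ge1$ be an integer. Take a finite field $\F$ of characteristic two with distinct elements $\alpha_{x,i,t}$, for $x\in[h]$, $i\in[b]$ and $t\in\mathbb Z_m$. Choose Vandermonde vectors $g_1,\dots,g_h\in\F^k$, any $k$ of which form a basis. Let
\[
\Omega=\mathbb Z_m^{[h]\times[b]}\times\mathbb Z_k ,
\]
where the last factor serves only to make $|\Omega|$ a multiple of $k$. A \emph{block} is an array $U=(U_\omega)_{\omega\in\Omega}$ of polynomials over $\F$ of degree less than $m$. It carries $m|\Omega|$ symbols. Define evaluations and shifts by
\[
(E_{x,i}U)_\omega=U_\omega(\alpha_{x,i,\omega_{x,i}}),\qquad (T_{x,i}U)_\omega=U_{\omega+1_{x,i}},
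\]
where $1_{x,i}$ is the unit vector in coordinate $(x,i)$. Shifts act in the same way on arrays of scalars. The size of $E_{x,i}U$ is $1/m$ of a block. We need two properties.
\begin{itemize}
\item[(P1)] $E_{x,i}$ commutes with $T_{x',i'}$ if $(x',i')\ne(x,i)$, because this shift does not change $\omega_{x,i}$.
\item[(P2)] The entries of $E_{x,i}T_{x,i}^cU$, for $0\le c<m$, span all linear functionals of $U$. Indeed, the entry at $\omega-c1_{x,i}$ is $U_\omega(\alpha_{x,i,\omega_{x,i}-c})$, so each $U_\omega$ is evaluated at $m$ distinct points.
\end{itemize}

\begin{lemma}\label{lem:align}
Let a block $U_e$ be given for every user $e$. Suppose that each relay $x$ knows $E_{x,i}U_e$ for all $i\in[b]$ and all $K$ users $e$. The server can send $A(m-1)^b$ blocks to each relay, after which the following holds. For every user $e$ and all linear functionals $f_1,\dots,f_k$, the user can obtain $f_1(U_e),\dots,f_k(U_e)$ by receiving one symbol from each of its relays.
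\end{lemma}
\begin{proof}
We define blocks $U_{J,\mathbf c}$ for $0\le i\le b$, sets $J\subset[h]$ of size $r-i$, and $\mathbf c\in[m-1]^i$. For $i=0$, let $U_{e,\emptyset}=U_e$. For $i\ge1$, let
\begin{equation}\label{eq:rec}
U_{J,(\mathbf c,c)}=\sum_{x\notin J}T_{x,i}^{c}\,U_{J\cup\{x\},\mathbf c},\qquad \mathbf c\in[m-1]^{i-1},\ c\in[m-1].
\end{equation}
For every $k$-set $G$, the server sends all the blocks $U_{G,\mathbf c}$ to every relay in $G$. Each relay receives $A(m-1)^b$ blocks.

Let $i\in[b]$ and $|J|=r-i+1$. Then $U_{J,\mathbf c}$ is a sum of blocks $U_e$, shifted only by operators $T_{x',i'}$ with $i'<i$. By (P1),
\begin{equation}\label{eq:know}
\text{every relay $x$ can compute } E_{x,i}U_{J,\mathbf c}\quad\text{whenever } |J|=r-i+1.
\end{equation}

Say that $J$ \emph{delivers} a vector $v\in\F^k$, depending linearly on the blocks, if each $x\in J$ can compute a symbol $y_x$ such that $\sum_{x\in J}y_xg_x=v$. The vectors delivered by $J$ form a linear space, which contains those delivered by any subset of $J$. We claim that
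\[
J\text{ delivers } f(U_{J,\mathbf c})\,g\quad\text{for all $\mathbf c$, all linear functionals $f$, and all } g\in\F^k .
\]
We use induction on $|J|$. If $|J|=k$, every relay in $J$ knows $U_{J,\mathbf c}$, and the $g_x$, $x\in J$, form a basis. The claim follows.

Now let $|J|=r-i+1>k$. The vectors $g_x$, $x\in J$, span $\F^k$, so it suffices to take $g=g_x$ with $x\in J$. By (P2) for this $x$, it suffices to take $f$ to be an entry of $E_{x,i}T_{x,i}^c$. If $c=0$, relay $x$ knows this entry by (\ref{eq:know}). If $c\ne0$, put $J'=J\setminus\{x\}$. Then (\ref{eq:rec}) and (P1) give
\begin{equation}\label{eq:cancel}
E_{x,i}T_{x,i}^cU_{J,\mathbf c}=E_{x,i}U_{J',(\mathbf c,c)}-\sum_{x'\notin J}T_{x',i}^cE_{x,i}U_{J'\cup\{x'\},\mathbf c}.
\end{equation}
By induction, $J'$ delivers $g_x$ times any entry of the first term on the right. By (\ref{eq:know}), relay $x$ knows the sum, so it delivers $g_x$ times any entry of the sum. This proves the claim.

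Taking $J=e$ and summing over the standard basis of $\F^k$, we see that $e$ delivers $(f_1(U_e),\dots,f_k(U_e))$. Relay $x$ sends $y_x$, and the user computes $\sum_{x\in e}y_xg_x$.
\end{proof}

The server's transmission does not depend on the functionals. It can therefore be reused for any number of $k$-tuples.

\subsection{Cache Placement Phase}
We use one of two placements.

\subsubsection{Relay placement}
Suppose $k<r$ and $\nu>0$. Let $q=\lceil\theta/\nu\rceil$ and $m=b(r+q)$. Cut a portion of size $\theta(r+q)/q$ of each file into blocks. Relay $x$ stores $E_{x,i}U$ for all these blocks $U$ and all $i\in[b]$. This takes $\theta/q\le\nu$ per file. The rest of each file has size $\mu+r(\nu-\theta/q)$, and goes into direct storage.

\subsubsection{User placement}
Let $n=\min\{D,1+\theta/\mu\}$. If $n=D$, set aside a portion of size $\theta$ of each file, and put the rest into direct storage.

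If $n<D$, let $t=\lfloor K\mu/(\mu+\theta)\rfloor<K$. Apply the placement of \cite{MN} to a portion of size $\theta K/(K-t)$. That is, split the portion into equal subfiles $W_{d,\mathcal T}$, indexed by the $t$-sets $\mathcal T$ of users, and let user $e$ cache those with $e\in\mathcal T$. This takes $\theta t/(K-t)\le\mu$ per file. The rest of the file fits exactly into direct storage in the remaining memory.

\subsection{Coded Delivery Phase}
\subsubsection{After the relay placement}
Apply Lemma~\ref{lem:align} to each block position, with $U_e$ the block of $W_{d_e}$ in that position. The first-hop rate is $\theta\frac{r+q}{q}A(m-1)^b$.

Each relay forwards to each of its users the stored evaluations of that user's file. The user then has $rb$ values of every polynomial, at distinct points. It obtains $m-rb=bq$ further values through the lemma, and interpolates. Including direct storage, the second-hop rate is
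\[
\theta/q+\theta/k+(\nu-\theta/q)=\nu+\theta/k .
\]

\subsubsection{After the user placement}
The server first forms a list of messages of equal size. If $n=D$, the list consists of the $D$ portions set aside. Otherwise, it consists of the sums $\bigoplus_{e\in\mathcal S}W_{d_e,\mathcal S\setminus\{e\}}$ over all $(t+1)$-sets $\mathcal S$ of users. These have total size $\theta K/(t+1)\le\theta n$, and user $e$ decodes from those with $e\in\mathcal S$. In both cases, the list has size at most $\theta n$, and each user needs a sublist of size $\theta$. There are three ways to deliver it.
\begin{itemize}
\item Route a $1/r$ share of each user's sublist through each of its relays. Then $R_1=\theta\hat K/r$.
\item Send the whole list by an $(h,r)$ MDS code. Then $R_1\le\theta n/r$.
\item If $k<r$, choose any $m\ge1$ and cut the messages into blocks. Send to relay $x$ the evaluations $E_{x,i}$, $i\in[b]$, of all blocks in the list. This costs at most $\theta nb/m$. Then, for each $p$, apply Lemma~\ref{lem:align} with $U_e$ the $p$th block needed by user $e$. This costs $\theta A(m-1)^b$ in total.
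\end{itemize}
In the first two cases, each relay sends only $\theta/r$ to each user. In the third, it sends $\theta/k$. Direct storage adds $\nu$.

\subsection{Rates}
We have proved the following theorem.
\begin{theorem}\label{th:ach}
Let $\theta>0$ and $k\in[r]$. With $b$, $A$, $n$ and $q$ as above, the pair $R_1=\theta\Phi_k$, $R_2=\nu+\theta/k$ is achievable, where
\begin{equation}\label{eq:Phi}
\Phi_k=\min\Big\{\frac{\hat K}{r},\ \frac nr,\ \min_{m\ge1}\Big[A(m-1)^b+\frac{bn}{m}\Big],\ \frac{r+q}{q}A\big(b(r+q)-1\big)^b\Big\}.
\end{equation}
The last two entries are omitted if $k=r$, and the last is omitted if $\nu=0$.
\end{theorem}

\begin{remark}\label{rem:seg}
$\Phi_k$ depends on $(\theta,\mu,\nu)$ only through their ratios. Hence the theorem also applies to a \emph{segment} of each file of size $\theta'+\mu'+r\nu'$, with deficit $\theta'$ and memories $\mu'$, $\nu'$ per file. Memories and rates add over segments. A segment with $\theta'=0$ uses direct storage only.
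\end{remark}

\subsection{An Illustrative Example}
Let $r=3$, $M=0$, $N=D/4$ and $k=2$, so that $b=q=1$ and $m=4$. We drop the index $i$. Each pair of relays $\{y,z\}$ receives the blocks $\sum_{x\ne y,z}T_x^cU_{\{x,y,z\}}$, $c=1,2,3$.

Suppose that user $\{x,y,z\}$ wants an entry $w$ of $E_xT_x^cU_{\{x,y,z\}}$. By (\ref{eq:cancel}), relays $y$ and $z$ both know $w+v$, where $v$ is interference known to relay $x$. Write $g_x=\beta g_y+\gamma g_z$. If the three relays send $-v$, $\beta(w+v)$ and $\gamma(w+v)$, the user computes $wg_x$. Adding a second such transmission, with $x$ and $y$ exchanged, gives $wg_x+w'g_y$. Thus three symbols convey two.

For this network, (\ref{eq:ZY}) and Theorem~\ref{th:ach} with $k=2$ and $k=1$ give, respectively,
\[
(R_1,R_2)=\Big(\frac{(h-1)(h-2)}{24},\frac13\Big),\qquad \Big(3(h-1),\frac38\Big),\qquad \Big(49,\frac12\Big).
\]
Corollary~\ref{cor:stair} will show that, for $D\ge K$, each has the optimal order in $h$, and that $3/8$ and $1/2$ are the exact thresholds.

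\subsection{Lower Bounds}
Fix $0\le j<r$ and a set $B$ of $l$ relays, with $r-j\le l\le h$. The number of users with at most $j$ relays outside $B$ is
\[
K_{l,j}=\sum_{i=0}^{j}\binom l{r-i}\binom{h-l}{i}.
\]
Choose $s\le\min\{D,K_{l,j}\}$ of them, and let $C$ consist of their caches and the caches in $B$. Let them request the distinct files in an $s$-set $\mathcal A\subseteq[D]$. These files can be decoded from $C$, the $l$ signals sent to $B$, and at most $js$ second-hop signals. Hence
\[
H(W_{\mathcal A}\mid C)\le lR_1+jsR_2 .
\]
As in \cite{STC,NR}, we apply Han's inequality. It states that the average of the left side over $\mathcal A$ is at least $\frac sDH(W_1,\dots,W_D\mid C)$, which is at least $s(1-s\mu-l\nu)$. This gives the following bound.
\begin{theorem}\label{th:cut}
We have
\[
R_1^*(M,N,R_2)\ge\Lambda(M,N,R_2):=\max_{j,l,s}\ \frac sl\big(1-s\mu-l\nu-jR_2\big)^+,
\]
where the maximum is over integers $0\le j<r$, $r-j\le l\le h$ and $1\le s\le\min\{D,K_{l,j}\}$.
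\end{theorem}

\section{Order Optimality for All Memories and Second-Hop Rates}\label{sec:opt}
For $0\le j<r$, define
\[
\delta_j=1-\mu-(r-j)\nu-jR_2,\qquad A_j=\binom{h-1}{j}.
\]
When $\delta_j>0$, let $n_j=\min\{D,1+\delta_j/\mu\}$ and $\lambda_j=1+\delta_j/\nu$. For $\kappa>0$, put
\begin{equation}\label{eq:Psi}
\Psi(\kappa)=\max_{j:\,\delta_j>0}\ \delta_j\min\Big\{\hat K,\ n_j,\ n_j\Big(\frac{A_j}{n_j}\Big)^{\frac1{r-j}},\ A_j(\kappa\lambda_j)^{r-j-1}\Big\},
\end{equation}
where an empty maximum is zero. We now compare both bounds with $\Psi$.

Write $\sigma=R_2-\nu$, so that $\sigma\ge\theta/r$ and $\delta_j=\theta-j\sigma$. If $\theta\le0$, then every $\delta_j\le0$, and $\Psi=\Lambda=R_1^*=0$. So assume $\theta>0$. Whenever $j$ is fixed, we write $a=r-j$ and omit the subscript from $\delta_j$, $A_j$, $n_j$ and $\lambda_j$.

\subsection{The Achievable Rate}
Consider a segment with memories $\mu/2$, $\nu/2$ and deficit $0<\theta'\le r\delta_j$. Serve it by Theorem~\ref{th:ach} with $k=j+1$, so that $b=a-1$. The parameters $n'$ and $q'$ of this segment satisfy
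\[
n'\le2rn,\qquad r+q'\le r+1+2r\delta/\nu\le2r\lambda .
\]
We bound the entries of (\ref{eq:Phi}). The first is at most $\hat K$, and the second is at most $2n$. For $a\ge2$, take $m=\lceil(n/A)^{1/a}\rceil$ in the third. It is then at most
\[
A(n/A)^{(a-1)/a}+2rb\,n(A/n)^{1/a}=(1+2rb)\,n(A/n)^{1/a}\le2r^2n(A/n)^{1/a}.
\]
The fourth is at most $(r+1)A(2r^2\lambda)^{a-1}$. For $a=1$, the last two entries of (\ref{eq:Psi}) equal $\hat K$, so these two estimates are not needed. In all cases, $\Phi_k$ is at most $2r^2$ times the minimum in (\ref{eq:Psi}) with $\kappa=2r^2$. The first-hop rate of the segment is therefore at most $2r^3\Psi(2r^2)$.

We split each file into two such segments. If $\sigma\ge\theta$, give each the deficit $\theta/2\le r\delta_0$, and use $k=1$. The second-hop rate is $\nu+\theta\le R_2$.

Otherwise, choose $k\in\{2,\dots,r\}$ with $\theta/k\le\sigma<\theta/(k-1)$. Serve the two segments with parameters $k$ and $k-1$, and give them the deficits
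\begin{equation}\label{eq:split}
\theta_k=k\big(\theta-(k-1)\sigma\big),\qquad \theta_{k-1}=(k-1)(k\sigma-\theta).
\end{equation}
These are nonnegative, their sum is $\theta$, and $\theta_k/k+\theta_{k-1}/(k-1)=\sigma$. So the second-hop rate is exactly $R_2$. Moreover, $\theta_k=k\delta_{k-1}$ and $\theta_{k-1}\le\theta\le(k-1)\delta_{k-2}$, so the estimate above applies to both segments. We conclude that
\begin{equation}\label{eq:up}
R_1^*\le4r^3\,\Psi(2r^2).
\end{equation}

\subsection{The Cut-Set Bound}
Fix $j$ with $\delta>0$. We first show that
\begin{equation}\label{eq:count}
K_{l,j}\ge A\,(l/r^2)^a\qquad\text{for } a\le l\le h .
\end{equation}
Counting pairs $(J,e)$ with $J\subseteq B\cap e$ and $|J|=a$ gives $\binom la\binom{h-a}{j}\le\binom raK_{l,j}$. The ratio $\binom{h-1}{j}/\binom{h-a}{j}$ is nonincreasing in $h\ge r$, and at $h=r$ it equals $\binom{r-1}{a-1}\le\binom ra$. Hence $K_{l,j}\ge A\binom la/\binom ra^2$. Now (\ref{eq:count}) follows from $\binom la\ge(l/a)^a$, $\binom ra\le r^a/a!$ and $(a!)^2\ge a^a$.

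Choose
\begin{gather*}
u=\max\{1,(n/A)^{1/a}\},\qquad L=a+\lfloor\delta/(3\nu)\rfloor,\\
l=\min\{h,L,\lceil r^2u\rceil\},\qquad s=\min\{\lceil n/4\rceil,K_{l,j}\}.
\end{gather*}
These values of $l$ and $s$ are admissible in Theorem~\ref{th:cut}, and $L\ge\lambda/4$. Since $s-1\le(n-1)/3$, we have $(s-1)\mu\le\delta/3$. Also $(l-a)\nu\le\delta/3$. Therefore
\[
\Lambda\ge\frac sl\big(\delta-(s-1)\mu-(l-a)\nu\big)\ge\frac{\delta s}{3l}.
\]
If $s\ge n/4$, then
\[
\frac sl\ge\frac{n}{8r^2u}=\frac1{8r^2}\min\{n,\ n(A/n)^{1/a}\}.
\]
Otherwise $s=K_{l,j}<n/4$. Then $l<r^2u$, since $l\ge r^2u$ would give $K_{l,j}\ge Au^a\ge n$ by (\ref{eq:count}). So $l=h$ or $l=L$. If $l=h$, then $s/l=K/h=\hat K/r$. If $l=L$, then (\ref{eq:count}) gives $s/l\ge r^{-2}A\big(\lambda/(4r^2)\big)^{a-1}$. In every case, after maximizing over $j$,
\begin{equation}\label{eq:low}
\Lambda\ge\frac1{24r^2}\,\Psi\Big(\frac1{4r^2}\Big).
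\end{equation}

\subsection{The Trade-off}
We can now state the main result.
\begin{theorem}\label{th:main}
For all $2\le r<h$, $D\ge1$, $0\le M\le D$, $N\ge0$ and $R_2\ge(1-M/D)/r$,
\begin{equation}\label{eq:main}
\frac1{24r^2}\,\Psi\Big(\frac1{4r^2}\Big)\le\Lambda\le R_1^*\le4r^3\,\Psi(2r^2).
\end{equation}
Thus $R_1^*=\Theta(\Psi(1))$, with constants depending only on $r$. Moreover,
\begin{align}
R_1^*(M,N,R_2)&\le96r^5(8r^4)^{r-1}\,\Lambda(M,N,R_2),\label{eq:exact}\\
R_1^*(M,8r^4N,R_2)&\le96r^5\,\Lambda(M,N,R_2).\label{eq:slack}
\end{align}
\end{theorem}
\begin{proof}
The chain (\ref{eq:main}) combines (\ref{eq:up}), (\ref{eq:low}) and Theorem~\ref{th:cut}. For $\gamma\ge1$, we have $\Psi(\kappa)\le\Psi(\gamma\kappa)\le\gamma^{r-1}\Psi(\kappa)$. This gives the order of $R_1^*$ and (\ref{eq:exact}).

For (\ref{eq:slack}), let $\gamma=8r^4$. If $N=0$, then $\Psi$ does not depend on $\kappa$, and we are done. Otherwise, replacing $N$ by $\gamma N$ lowers $\delta_j$ by at least $(\gamma-1)\nu$. If the new $\delta_j$ is positive, then $n_j$ does not increase, and the new $\lambda_j$ is at most
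\[
1+\frac{\delta_j-(\gamma-1)\nu}{\gamma\nu}=\frac{\lambda_j}{\gamma}.
\]
Hence $\Psi(2r^2)$ at memory $\gamma N$ is at most $\Psi(1/(4r^2))$ at memory $N$. Now apply (\ref{eq:main}) at both memories.
\end{proof}

When only the relays have caches, the result takes a simple form.
\begin{corollary}\label{cor:stair}
Let $M=0$ and $D\ge K$, and fix $r$, $0<\nu<1/r$ and $R_2\ge1/r$. Let $k$ be the least integer with $kR_2+(r-k)\nu\ge1$. As $h\to\infty$,
\[
R_1^*=\Theta(h^{k-1}).
\]
If $k=r$, then more precisely $R_1^*=\big(1-\nu-(r-1)R_2\big)\hat K+O(h^{r-2})$.
\end{corollary}
\begin{proof}
Since $R_2>\nu$, we have $\delta_j>0$ exactly when $j<k$. For such $j$, the first three entries of (\ref{eq:Psi}) are $\Omega(h^{r-1})$, and the fourth is $\Theta(h^j)$. This gives the first statement.

Let $k=r$. Theorem~\ref{th:cut} with $(j,l,s)=(r-1,1,\hat K)$ gives $R_1^*\ge\delta_{r-1}\hat K$. In (\ref{eq:split}), routing the first segment costs $\theta_r\hat K/r=\delta_{r-1}\hat K$. The second segment costs $O(h^{r-2})$ under the relay placement.
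\end{proof}

\begin{remark}
In this setting, (\ref{eq:ZY}) gives $R_1=(1/r-\nu)\hat K$, which equals the lower bound $\delta_{r-1}\hat K$ at $R_2=1/r$. So the first-hop rate of \cite{ZY} cannot be lowered here without raising $R_2$. It loses a factor of order $h$ as soon as $R_2$ reaches $(1-\nu)/(r-1)$, and a further factor of order $h$ at each later threshold. For $R_2\ge1-(r-1)\nu$, the optimal $R_1$ stays bounded as the number of users grows.
\end{remark}

\section{The Dependence on the Number of Relays per User}\label{sec:gap}
One would like to replace the factors in (\ref{eq:exact}) or (\ref{eq:slack}) by absolute constants. We show that this is impossible, by proving a stronger converse for arbitrary schemes.

Let $M=0$, $D\ge K$ and $R_2=1/k$, where $2\le k\le r-1$. Put $b=r-k$ and $a=b+1$. For a set $S$ of relays, $V_S$ and $X_S$ denote their caches and received signals. For a fixed user $e$ and $S\subseteq e$, let $Y_S=(Y_{x,e})_{x\in S}$.

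\subsection{A Refined Lower Bound}
Choose the demand vector uniformly among those with distinct entries. For a user $e$ with demand $d$, write $W=W_d$. Let $H_e$ and $I_e$ denote entropy and mutual information, for the given demand vector, conditioned on $W_1,\dots,W_{d-1}$. Then $H_e(W)=1$. Below, $\E$ averages over the demand vector and over other choices made independently of it. The chain rule over the files gives two facts.
\begin{itemize}
\item[(F1)] For fixed $e$, $S$ and $S'$, we have $\E\,I_e(W;V_S\mid V_{S'})\le|S|\nu$, since $d$ is uniform on $[D]$.
\item[(F2)] For fixed $S$ and fixed demands, $\sum_eI_e(W;X_S\mid V_S)\le|S|R_1$, since the demands are distinct.
\end{itemize}

Fix $e$, a set $J_0\subset e$ of size $b$, and any function $V$ of the files. Let $G=e\setminus J_0$, so that $H_e(Y_G)\le kR_2=1$. Since $W$ is determined by $(Y_G,Y_{J_0})$,
\begin{align*}
H_e(Y_G\mid Y_{J_0},V)&\le1-I_e(W;V\mid Y_{J_0})\\
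&\le H_e(W\mid V)+I_e(W;Y_{J_0}).
\end{align*}
Choose $x\in G$ uniformly, and let $J=J_0\cup\{x\}$. By subadditivity, the average of $H_e(Y_{x,e}\mid Y_{J_0},V)$ is at least $\frac1kH_e(Y_G\mid Y_{J_0},V)$. Hence
\[
\E_xH_e(W\mid Y_J,V)\le\E_xH_e(Y_{G\setminus\{x\}}\mid Y_J,V)\le\Big(1-\frac1k\Big)H_e(Y_G\mid Y_{J_0},V).
\]
Combining the last two displays gives
\begin{equation}\label{eq:key}
\E_xI_e(W;Y_J\mid V)\ge\frac1kH_e(W\mid V)-I_e(W;Y_{J_0}).
\end{equation}

Now let $a\le l\le h-k+1$. Choose $e$ uniformly, then $J_0$ and $x$ uniformly as above. Given $e$, independently choose a uniform set $B'\subseteq[h]\setminus e$ of size $l-a$. Put $B=B'\cup J$, and take $V=V_{B'}$ in (\ref{eq:key}). We estimate its three terms.

First, (F1) gives $\E H_e(W\mid V_{B'})\ge1-l\nu$.

Second, given $J_0$, the user $e$ is uniform among $\binom{h-b}{k}$ users. Since $Y_{J_0}$ is a function of $(V_{J_0},X_{J_0})$, facts (F1) and (F2) give
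\[
\E I_e(W;Y_{J_0})\le b\nu+bR_1\Big/\binom{h-b}{k}.
\]

Third, given $B$, the user $e$ is uniform among the $\binom la\binom{h-l}{k-1}$ users with exactly $a$ relays in $B$. Thus
\begin{align*}
\E I_e(W;Y_J\mid V_{B'})&\le\E I_e(W;V_J\mid V_{B'})+\E I_e(W;X_B\mid V_B)\\
&\le a\nu+lR_1\Big/\Big[\binom la\binom{h-l}{k-1}\Big].
\end{align*}
Substituting in (\ref{eq:key}), and using $a+b\le2r$, we obtain
\begin{equation}\label{eq:refined}
\Bigg[\frac{l}{\binom la\binom{h-l}{k-1}}+\frac{b}{\binom{h-b}{k}}\Bigg]R_1\ge\frac{1-l\nu}{k}-2r\nu .
\end{equation}

\subsection{Comparison with the Cut-Set Bound}
Let $D=K$, fix $\nu>0$, and let $h\to\infty$. For every fixed $l\ge a$, (\ref{eq:refined}) gives
\[
\liminf_{h\to\infty}\frac{R_1^*}{\binom h{k-1}}\ge\frac1l\binom la\Big(\frac{1-l\nu}{k}-2r\nu\Big).
\]
Let $c=\max_{0\le z\le1}z^b(1-z)$, which is attained at $z=b/a$. With $l=\lfloor b/(a\nu)\rfloor$, the right side is $(1+o(1))\,c\,\nu^{-b}/(k\,a!)$ as $\nu\to0$.

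On the other hand, a term of $\Lambda$ is positive only if $j<k$ and $l<1/\nu$. For such $l$, we have $K_{l,j}\sim\binom l{r-j}\binom hj$ as $h\to\infty$. Only $j=k-1$ contributes to the leading order, so
\[
\limsup_{h\to\infty}\frac{\Lambda}{\binom h{k-1}}\le\max_{l}\frac{l^b(1-kl\nu)^+}{k\,a!}\le\frac{c\,(k\nu)^{-b}}{k\,a!}.
\]
Also $\Lambda>0$ for small $\nu$. The ratio of the two estimates tends to $k^b$ as $\nu\to0$. If $R_1^*$ is evaluated at relay memory $\gamma N$ instead, it tends to $(k/\gamma)^b$. Taking $k=\lceil r/2\rceil$, and recalling (\ref{eq:exact}), we get the following theorem.

\begin{theorem}\label{th:gap}
Let $r\ge3$, and take suprema over all $h,D,M,N,R_2$ with $\Lambda>0$. For every $\gamma\ge1$ and $2\le k\le r-1$,
\[
\sup\frac{R_1^*(M,\gamma N,R_2)}{\Lambda(M,N,R_2)}\ge\Big(\frac k\gamma\Big)^{r-k}.
\]
In particular,
\[
(r/2)^{(r-1)/2}\le\sup\frac{R_1^*}{\Lambda}\le96r^5(8r^4)^{r-1}.
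\]
\end{theorem}

\begin{remark}
If $\gamma\le r/4$, the first supremum is at least $2^{\lfloor r/2\rfloor}$. So a polynomial factor in the rate, as in (\ref{eq:slack}), requires a factor at least linear in $r$ in the relay memory.
\end{remark}

\section{Conclusion}\label{sec:con}
We have determined the trade-off between the two hops of a combination network with caching relays, for all memories and all numbers of relays and files, up to a factor depending only on $r$. The optimal server rate changes order at the thresholds $R_2=\nu+\theta/k$, and the aligned scheme operates exactly at these thresholds. The worst-case gap to our cut-set bound is $r^{\Theta(r)}$.

We have not obtained the exact region, or a formula accurate to within an absolute constant. By Theorem~\ref{th:gap}, either would need converses stronger than Theorem~\ref{th:cut}, such as (\ref{eq:refined}). We have also not optimized the constants or the subpacketization, which is at least exponential in $h$ in the aligned scheme.

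\end{document}
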